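\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Exponents in orthonormal Mizohata--Takeuchi inequalities]{The range of exponents in Mizohata--Takeuchi inequalities for orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Bez, Guti\'errez, Nakamura and Oliveira suggested a family of $L^p$ inequalities of Mizohata--Takeuchi type for orthonormal systems on $\Sp$. They proved a version with $p=2$, in which the X-ray transform of the weight is restricted to a set of midpoints. We strengthen their theorem by reducing this set, and we find all exponents for which it holds for nonnegative weights: these are $p=1$ and $p=2$, with nothing in between. The inequality as originally suggested holds only for $p=1$. Even with no restriction on the X-ray transform, we show that it fails for all $p\geq\min\{n+2,7\}$, and hence at the Stein--Tomas exponent $p=n+1$ whenever $n\geq6$.
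\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Mizohata--Takeuchi inequalities}
A superposition of plane waves of a single wavelength is described by the extension operator
$$
\widehat{g\dd\sigma}(x)=\int_{\Sp}g(\omega)e(-x\cdot\omega)\dd\sigma(\omega),\qquad x\in\R^n,
$$
where $e(s)=e^{2\pi is}$ and $\dd\sigma$ is surface measure. Geometric optics predicts that the energy of such a wave travels along straight lines. One therefore hopes to control its integral against a weight $w$ by the X-ray transform
$$
Xw(\omega,v)=\int_\R w(v+t\omega)\dd t,\qquad \omega\in\Sp,\ v\in\langle\omega\rangle^\perp.
$$
The Mizohata--Takeuchi problem (see \cite{BRV}) asks for which $\alpha\geq0$ we have
\begin{equation}\label{MT}
\int_{B(0,R)}|\widehat{g\dd\sigma}|^2w\lesssim R^\alpha\|Xw\|_\infty\|g\|_2^2
\end{equation}
for all $w\geq0$. Carbery, Iliopoulou and Wang \cite{CIW} proved \eqref{MT} for $\alpha>\frac{n-1}{n+1}$. Cairo \cite{Cairo} disproved it for $\alpha=0$, and Cairo, Gottlieb Fenves, Kova\v{c}, Oliveira, Zakharov and Zhang \cite{CFKOZZ} have now disproved it for some small $\alpha>0$.

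\subsection{Orthonormal systems and the range of exponents}
For orthonormal sequences $(g_j)$ in $L^2(\Sp)$, Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite{BBGNO} introduced the global inequalities
\begin{equation}\label{p}
\sum_j\Bigl|\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w\Bigr|^p\leq C\|Xw\|_{L^p(E)}^p,\qquad 1\leq p<\infty.
\end{equation}
Here $E\subseteq\Sp$ is a set of directions, $C$ is to depend only on $n$ and $p$, and
$$
\|Xw\|_{L^p(E)}^p:=\int_E\int_{\langle\omega\rangle^\perp}|Xw(\omega,v)|^p\dd v\,\dd\sigma(\omega).
$$
For $A\subseteq\Sp$ let $A^\diamond$ be the set of midpoints $(\omega'+\omega'')/|\omega'+\omega''|$ of non-antipodal pairs $\omega',\omega''\in A$.\footnote{One may also admit the antipodes of these points, and midpoints of antipodal pairs. This only weakens Theorem \ref{main}. In the examples for Theorem \ref{directed} all supports lie in a small cap, so it only doubles the right-hand side of \eqref{p}.} Four choices of $E$ are considered in \cite{BBGNO}. In increasing order they are
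$$
K=\bigcup_j\supp(g_j),\qquad K^*=\bigcup_j\supp(g_j)^\diamond,\qquad K^\diamond,\qquad \Sp.
$$
The inequality tentatively suggested there has $E=K$ and $w\geq0$. It is true for $p=1$, because Bessel's inequality gives $\sum_j|\widehat{g_j\dd\sigma}|^2\leq|K|$.

\vspace{2mm}
\noindent\textbf{The directed inequalities.}
The main theorem of \cite{BBGNO} (Theorem 1.1 there) is \eqref{p} with $p=2$ and $E=K^\diamond$, under the assumption when $n=2$ that $K$ stays away from antipodal pairs. The smaller set $K^*$ is reached in \cite[Theorems 1.2 and 2.8]{BBGNO} under different orthogonality hypotheses, arising from a spherical Moyal identity. Our first result is that orthonormality alone suffices.

\begin{theorem}\label{main}
Let $(g_j)$ be any orthonormal sequence in $L^2(\Sp)$. If $n\geq3$ then
\begin{equation}\label{star}
\sum_j\Bigl|\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w\Bigr|^2\leq\|Xw\|_{L^2(K^*)}^2
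\end{equation}
for all signed $w\in L^1(\R^n)$. If $n=2$ then \eqref{star} holds up to an absolute constant for all $w\geq0$, with no condition on the supports.
\end{theorem}

The proof is short. Most of the paper concerns two questions left open in \cite{BBGNO}: whether the midpoints are needed for nonnegative weights, and which other exponents are possible. For the three restricted direction sets we answer both completely.

\begin{theorem}\label{directed}
Let $n\geq2$ and $1\leq p<\infty$, and consider \eqref{p} for all orthonormal sequences and all nonnegative weights.
\begin{enumerate}
\item[(i)] With $E=K$ it holds if and only if $p=1$. For $p>1$ it fails even for a single function.
\item[(ii)] With $E=K^*$ or $E=K^\diamond$ it holds if and only if $p\in\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Interpolation and co-positivity]
The problem of interpolating between $p=1$ and $p=2$ is raised in \cite[Remark 1.3]{BBGNO}. By part (ii), the directed interpolants are false. Part (i) with $p=2$ disproves the statement proposed in \cite[Remark 2.3]{BBGNO}: there is no $c>0$ for which the kernels
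$$
|x|^{-(n-1)}\bigl(\one_K(x/|x|)+\one_K(-x/|x|)\bigr)-c|\widehat{\one_K\dd\sigma}(x)|^2
$$
are co-positive for all $K$.
\end{remark}

\noindent\textbf{The undirected inequality.}
The weakest form of \eqref{p} has $E=\Sp$. The exponent $p=n+1$ is singled out in \cite{BBGNO}, since together with Christ's X-ray estimate \cite{Christ} it would imply the endpoint orthonormal Stein--Tomas inequality of Frank and Sabin \cite{FS}. One might therefore expect the admissible range of $p$ to grow with the dimension. It does not.

\begin{theorem}\label{undirected}
Let $n\geq2$ and $1\leq p<\infty$, and suppose that
\begin{equation}\label{threshold}
p+\frac2p>\min\{n+2,7\}.
\end{equation}
Then \eqref{p} fails for nonnegative weights, even with $E=\Sp$. In particular it fails for all $p\geq7$ in every dimension, and for $p=n+1$ whenever $n\geq6$.
\end{theorem}

Condition \eqref{threshold} says that $p>p_n$, where
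$$
p_2=2+\sqrt2,\qquad p_3=\tfrac{5+\sqrt{17}}2,\qquad p_4=3+\sqrt7,\qquad p_n=\tfrac{7+\sqrt{41}}2\approx6.70\quad(n\geq5).
$$
We do not claim that these values are optimal. We leave the undirected inequality undecided for $1<p<2$ and $2<p\leq p_n$, and the latter range includes $p=n+1$ for $n\leq5$. Our examples show that no finite constant is possible in \eqref{p}; we do not prove a power loss in its localisation to $B(0,R)$.

\subsection{Contextual remarks}
As noted in \cite{BBGNO}, the inequality \eqref{p} implies \eqref{MT} with $\alpha=(n-1)/p$. The power loss in \cite{CFKOZZ} therefore rules out \eqref{p} when $p$ exceeds a large multiple of $n-1$. In the same way, the examples of Cairo and Zhang \cite{CZ} rule out $p>n+1$ for certain $C^2$ hypersurfaces, though not for the sphere. In view of \cite{CIW}, no counterexample to \eqref{MT} can reach $p<n+1$ by this route. Theorem \ref{undirected} does so by using large orthonormal systems. For positive results of the type \eqref{p} in the setting of curves we refer to Tierney \cite{Tierney}.

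Theorem \ref{directed}(i) is close to known examples. Following \cite{Cairo}, Bennett, Kova\v{c}, Nakamura and Oliveira \cite{BKNO} showed that the periodic Mizohata--Takeuchi constant for $N$ frequencies is comparable to $N$, and this contains a periodic analogue of (i). Our main contributions are Theorem \ref{directed}(ii) and Theorem \ref{undirected}.

Both start from the parabola modulo a prime $\ell$. For a small perturbation of the constant weight, the two sides of \eqref{p} agree to second order and differ at third order by a multiple of $p(p-1)(p-2)$. This gives a gain of $1+c/\ell$, and the product of these gains over the primes diverges. We realise the product in the plane by a weight concentrated near a lattice. Extending this weight along a tube in $\R^n$ has a cost that grows with $n$. We avoid this by using a thin neighbourhood of a one-sheeted hyperboloid. All its rulings have the same slope, and they form a family of lines of codimension three in every dimension.

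Several ingredients are borrowed. The Chinese remainder theorem and periodic-to-euclidean transference are applied to the Mizohata--Takeuchi problem in \cite{BKNO}; see also \cite{HW} for restriction theory modulo $N$. Amplification by tensor products is central to \cite{CFKOZZ}. Periodic Schr\"odinger waves concentrating near a lattice were used in \cite{BBCRV}, and the passage from the parabola to the sphere by rescaling is standard.

\vspace{2mm}
\noindent\textbf{The structure of the paper.}
Section \ref{Sect:sphere} proves Theorem \ref{main}. Section \ref{Sect:par} constructs counterexamples for the Schr\"odinger equation in one space dimension. Section \ref{Sect:lift} carries them to the sphere and proves Theorems \ref{directed} and \ref{undirected}. Implicit constants depend only on $n$, $p$ and the parameter $\nu$ below, unless a subscript indicates further dependence.

\section{The sphere: the case \texorpdfstring{$p=2$}{p=2}}\label{Sect:sphere}
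We apply Bessel's inequality on $\Sp\times\Sp$, which keeps track of the individual supports. We also need the following form of the change of variables in \cite[Lemma 2.1]{BBGNO}.

\begin{lemma}[Midpoint coordinates]\label{mid}
Let $n\geq2$ and write $s=(1-|\xi|^2/4)^{1/2}$. For measurable $\Phi\geq0$,
$$
\int_{\Sp}\int_{\Sp}\Phi\,\dd\sigma\dd\sigma=\int_{\Sp}\int_{\xi\in\langle\omega\rangle^\perp,\,|\xi|<2}\Phi\Bigl(s\omega+\frac\xi2,s\omega-\frac\xi2\Bigr)s^{n-3}\dd\xi\,\dd\sigma(\omega).
$$
\end{lemma}
\begin{proof}
Both sides are invariant under the diagonal action of $O(n)$, so we may assume that $\Phi(\omega',\omega'')$ depends only on $r=|\omega'-\omega''|=|\xi|$. If $\vartheta$ is the angle between $\omega'$ and $\omega''$, then $r=2\sin(\vartheta/2)$ and $s=\cos(\vartheta/2)$. The identity follows in polar coordinates from $\sin^{n-2}\vartheta\,\dd\vartheta=r^{n-2}s^{n-3}\dd r$.
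\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By monotone convergence we may assume that $w\in L^1$ also when $n=2$. We have
$$
\int_{\R^n}|\widehat{g_j\dd\sigma}|^2w=\int_{\Sp}\int_{\Sp}g_j(\omega')\overline{g_j(\omega'')}\,\widehat w(\omega'-\omega'')\dd\sigma(\omega')\dd\sigma(\omega'').
$$
The functions $g_j\otimes\overline{g_j}$ are orthonormal and vanish outside $\Gamma=\bigcup_j\supp(g_j)\times\supp(g_j)$. The midpoint of any non-antipodal pair in $\Gamma$ lies in $K^*$. Bessel's inequality and Lemma \ref{mid} therefore bound the left-hand side of \eqref{star} by
$$
\iint_\Gamma|\widehat w(\omega'-\omega'')|^2\dd\sigma\dd\sigma\leq\int_{K^*}\int_{\xi\in\langle\omega\rangle^\perp,\,|\xi|<2}|\widehat w(\xi)|^2s^{n-3}\dd\xi\,\dd\sigma(\omega).
$$
If $n\geq3$ then $s^{n-3}\leq1$. The restriction of $\widehat w$ to $\langle\omega\rangle^\perp$ is the Fourier transform of $Xw(\omega,\cdot)$, so \eqref{star} follows from Plancherel's theorem.

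If $n=2$, divide the circle into three equal arcs $A_1,A_2,A_3$. On $A_i\times A_i$ we have $s^{-1}\leq2$. The same argument, applied to $\one_{A_i\times A_i}\widehat w(\omega'-\omega'')$, gives \eqref{star} with constant $2$ and with $\one_{A_i}g_j$ in place of $g_j$ on the left. Since $w\geq0$, we conclude from the pointwise bound $|\widehat{g_j\dd\sigma}|^2\leq3\sum_i|\widehat{\one_{A_i}g_j\dd\sigma}|^2$.
\end{proof}

\section{The parabola: failure of weighted Strichartz estimates}\label{Sect:par}
For functions $f$ on $\R$ and $W$ on $\R^2$ let
$$
Uf(x,t)=\int_\R f(\xi)e(x\xi+t\xi^2)\dd\xi,\qquad\rho^*W(x,v)=\int_\R W(x-vt,t)\dd t,
$$
and for a set $I$ of times let $W_I(x,t)=W(x,t)\one_I(t)$. A \emph{configuration} consists of a bounded weight $W\geq0$ with compact support in $\R\times[0,1]$, and a finite orthonormal family $(f_i)$ of bounded, compactly supported functions in $L^2(\R)$. We associate with it the set $\Sigma=\bigcup_i\supp(f_i)$ and the quantities
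$$
\mathbf S=\sum_i\Bigl(\int_{\R^2}|Uf_i|^2W\Bigr)^p,\qquad
\mathbf N_\nu=\sum_{I\subseteq[0,1]\text{ dyadic}}|I|^{-\nu}\|\rho^*W_I\|_{L^p(\R^2)}^p.
$$
The factor $|I|^{-\nu}$ will account for lines in $\R^n$ which stay in the support of the weight for only a short time. This section proves the following.

\begin{proposition}\label{planar}
Let $1<p<\infty$ and $B>0$.
\begin{enumerate}
\item[(i)] There are a configuration with a single function, and a bounded open set $V\supseteq\{2\xi:\xi\in\Sigma\}$, such that $\mathbf S>B\|\rho^*W\|_{L^p(\R\times V)}^p$.
\item[(ii)] If $p\neq2$, there are a configuration and a bounded open set $V\supseteq\Sigma+\Sigma$ such that $\mathbf S>B\|\rho^*W\|_{L^p(\R\times V)}^p$.
\item[(iii)] If $\nu\geq0$ and $p+2/p>\nu+4$, there is a configuration such that $\mathbf S>B\,\mathbf N_\nu$.
\end{enumerate}
\end{proposition}

\subsection{A finite model}
Let $q\geq3$ be odd, let $\Z_q=\Z/q\Z$, and let $\psi(y)=e(y/q)$. We write $\E$ for an average over variables in $\Z_q$. Given $F:\Z_q^2\to[0,\infty)$ and $c\in\ell^2(\Z_q)$, put
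$$
\widetilde c(m,k)=\sum_{j\in\Z_q}c(j)\psi(mj+kj^2),\qquad Q(c)=\E_{m,k}F(m,k)|\widetilde c(m,k)|^2.
$$
For integers $a,b$ define the line averages of $F$, and their moments, by
$$
F_{a,b}(m,k)=\E_iF(m-ia,k+ib),\qquad\mu(a,b)=\E_{m,k}F_{a,b}(m,k)^p.
$$

\begin{lemma}\label{finite}
Let $1<p<\infty$ and $B>0$. Each of the following holds for some odd $q\geq3$ and some $F\geq0$ with $\E F=1$.
\begin{enumerate}
\item[(i)] There is a unit vector $c$ with $Q(c)^p>B\sum_{j\in\supp(c)}\mu(2j,1)$.
\item[(ii)] Provided $p\neq2$, there are an orthonormal basis $(c_i)$ with all $Q(c_i)>0$, and a number $\bar\mu\geq1$, such that
\begin{equation}\label{gain}
\sum_iQ(c_i)^p>Bq\bar\mu
\end{equation}
and
\begin{equation}\label{equi}
\E_j\,\mu(a+jb,b)\leq\bar\mu\quad\text{for all coprime integers }a,b.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the product of the first $r$ primes $\ell\geq5$. By the Chinese remainder theorem $\Z_q=\prod_\ell\Z_\ell$ and $\psi=\prod_\ell\psi_\ell$, where $\psi_\ell$ is a nontrivial character of $\Z_\ell$. We take $F=\prod_\ell F^\ell$ with $F^\ell$ a function on $\Z_\ell^2$, and define $Q_\ell$ and $\mu_\ell$ from $F^\ell$ and $\psi_\ell$. Then the hermitian form $Q$ is the tensor product of the $Q_\ell$, and $\mu(a,b)=\prod_\ell\mu_\ell(a,b)$.

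For (i) take $F^\ell=\ell\,\one_{\{m+k=0\}}$ and $c=\bigotimes_\ell c_\ell$, where $c_\ell=2^{-1/2}\one_{\{0,1\}}$. Then $Q_\ell(c_\ell)=2$. For $a\in\{0,2\}$ each line $i\mapsto(m-ia,k+i)$ meets the support of $F^\ell$ exactly once, so $\mu_\ell(0,1)=\mu_\ell(2,1)=1$. The required inequality reads $2^{rp}>B2^r$, and holds for large $r$.

For (ii) let $|\alpha|\leq1/6$ and
$$
F^\ell(m,k)=1+\alpha\sum_{\substack{j,j'\in\{0,1,2\}\\ j\neq j'}}\psi_\ell\bigl(m(j'-j)+k(j'^2-j^2)\bigr).
$$
This is nonnegative with mean $1$. A pair $j\neq j'$ in $\Z_\ell$ is determined by $(j'-j,j'^2-j^2)$, so
$$
Q_\ell(c)=\|c\|_2^2+\alpha\sum_{\substack{j,j'\in\{0,1,2\}\\ j\neq j'}}c(j)\overline{c(j')}.
$$
The matrix $A_\ell$ of this form has eigenvalues $1+2\alpha,1-\alpha,1-\alpha$, and its other $\ell-3$ eigenvalues equal $1$. Hence
$$
\tr A_\ell^p=\ell+3p(p-1)\alpha^2+p(p-1)(p-2)\alpha^3+O(\alpha^4).
$$
In the line average $F^\ell_{a,1}$, only the constant and the terms with $j+j'=a$ survive. Thus $F^\ell_{a,1}=1$ unless $a\in\{1,2,3\}$, in which case $F^\ell_{a,1}=1+2\alpha\operatorname{Re}\chi$ for a nontrivial character $\chi$ of $\Z_\ell^2$. As $\ell\geq5$, the first three moments of $\operatorname{Re}\chi$ are $0,\frac12,0$. Writing $\bar\mu_\ell=\E_a\mu_\ell(a,1)$, we obtain
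$$
\ell\bar\mu_\ell=\ell+3p(p-1)\alpha^2+O(\alpha^4).
$$
Both error terms are uniform in $\ell$. We fix a small $\alpha$ with the sign of $p-2$, and find $c_p>0$ such that
$$
\tr A_\ell^p\geq(1+c_p/\ell)\,\ell\bar\mu_\ell\quad\text{for every prime }\ell\geq5.
$$
Let $(c_i)$ be an eigenbasis of $\bigotimes_\ell A_\ell$, and let $\bar\mu=\prod_\ell\bar\mu_\ell$. Each $\bar\mu_\ell$ is at least $1$ by Jensen's inequality. Since $\sum_\ell1/\ell$ diverges, \eqref{gain} holds for large $r$.

It suffices to check \eqref{equi} for each prime. If $\ell\nmid b$ then $\mu_\ell(a+jb,b)=\mu_\ell(ab^{-1}+j,1)$, whose average in $j$ is $\bar\mu_\ell$. If $\ell\mid b$ then $\ell\nmid a$, so $F^\ell_{a+jb,b}$ is the average of $F^\ell$ in $m$. This average is identically $1$, and so $\mu_\ell(a+jb,b)=1\leq\bar\mu_\ell$.
\end{proof}

\subsection{Lattice weights}
Fix $q$ and $F$ from Lemma \ref{finite}. Let $M$ and $H$ be positive multiples of $q$ and $100q$ respectively, and set
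$$
\varepsilon=\frac qH,\qquad\tau=\frac q{H^2},\qquad N=\frac H{100},\qquad\eta=\frac q{100HM}.
$$
We call $[m,m+\varepsilon)\times[k,k+\tau)$ the \emph{cell} of $(m,k)\in\Z^2$, and define
\begin{align*}
P(x,t)&=\frac1\tau\sum_{0\leq m<HM}\ \sum_{0\leq k<M}F(m,k)\one_{[m,m+\varepsilon)}(x)\one_{[k,k+\tau)}(t),\\
\phi_c&=\Bigl(\frac q{N\eta}\Bigr)^{1/2}\sum_{0\leq j<N}c(j)\one_{[j,j+\eta]}.
\end{align*}
Then $\int P=qM^2$, and $c\mapsto\phi_c$ is an isometry from $\ell^2(\Z_q)$ into $L^2(\R)$.

Our configurations are rescalings of these objects. With $s=(M/q)^{1/2}$, and with $c_i$ the vector or vectors from Lemma \ref{finite}, let
$$
W(x,t)=MP(qsx,Mt),\qquad f_i(\xi)=s^{-1/2}\phi_{c_i}(\xi/s).
$$
Changes of variables give
\begin{equation}\label{scale}
\int|Uf_i|^2W=\frac1q\int\Bigl|U\phi_{c_i}\Bigl(\frac xq,\frac tq\Bigr)\Bigr|^2P(x,t)\dd x\dd t,\qquad
\rho^*W_I(x,v)=\rho^*P_{MI}(qsx,v/s),
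\end{equation}
where $MI=\{Mt:t\in I\}$. Thus passing from $P$ to $W$ dilates both frequencies and slopes by $s$, and divides the integral of the $p$th power of the X-ray transform by $q$.

\begin{lemma}\label{lower}
If $H$ is large enough in terms of $q$, $F$ and the $c_i$, then for all $M$,
$$
\mathbf S\geq(10^{-5}M)^p\sum_iQ(c_i)^p.
$$
\end{lemma}
\begin{proof}
Let $c=c_i$, and let $(x,t)$ lie in the cell of a point $(m,k)$ appearing in $P$. Then
$$
U\phi_c\Bigl(\frac xq,\frac tq\Bigr)=\Bigl(\frac{q\eta}N\Bigr)^{1/2}\sum_{0\leq j<N}c(j)\psi(mj+kj^2)G_j,\qquad G_j=\frac1\eta\int_0^\eta e(\vartheta(j,\xi))\dd\xi,
$$
where
$$
q\vartheta(j,\xi)=(x-m)j+(t-k)j^2+x\xi+2tj\xi+t\xi^2.
$$
Since $0\leq x\leq HM$ and $0\leq t\leq M$, our choice of parameters gives $0\leq\vartheta\leq1/10$ and $|\partial_j\vartheta|\leq2/H$. Hence $\operatorname{Re}G_j\geq1/2$, and $G_j$ varies by $O(q/H)$ on a block of $q$ consecutive integers. Splitting the sum into such blocks, we see that it equals
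$$
\widetilde c(m,k)\sum_{0\leq l<N/q}G_{ql}+O_q(1).
$$
As $N\eta/q=10^{-4}/M$, it follows that
$$
\Bigl|U\phi_c\Bigl(\frac xq,\frac tq\Bigr)\Bigr|^2\geq\frac{10^{-4}}M\Bigl(\frac14|\widetilde c(m,k)|^2-O_q(H^{-1})\Bigr).
$$
By \eqref{scale} we obtain $\int|Uf_i|^2W\geq10^{-4}M(Q(c)/4-O_q(H^{-1}))$. This suffices, since $Q(c)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}(i) and (ii)]
Take $M=q$. Let $a\in[0,H)$ be an integer and let $|v-a|<1/H$. If the line $t\mapsto(x-vt,t)$ meets the cell of a point $(m,k)$ appearing in $P$, then
$$
|x-m-ak|\leq\varepsilon+|v|\tau+k/H\leq4\varepsilon<1/2.
$$
So $m_0=m+ak$ is the integer nearest to $x$, and $0\leq m_0<2qH$. It follows that $\rho^*P(x,v)\leq qF_{a,1}(m_0,0)$, and hence
$$
\int_\R\rho^*P(x,v)^p\dd x\leq8\varepsilon\cdot2qH\cdot q^p\mu(a,1)=16q^{p+2}\mu(a,1).
$$
Given $D\subseteq\Z_q$, take the open $1/H$-neighbourhood of the integers in $[0,H)$ with residue in $D$, and let $V$ be its dilate by $s$. By \eqref{scale},
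$$
\|\rho^*W\|_{L^p(\R\times V)}^p\leq32q^p\sum_{a\in D}\mu(a,1).
$$
For (i) choose $D=\{2j:j\in\supp(c)\}$. For (ii) choose $D=\Z_q$, in which case the sum is at most $q\bar\mu$ by \eqref{equi}. The set $V$ has the required inclusion property because $2\eta<1/H$ and $2N<H$. Both conclusions now follow from Lemma \ref{lower}, since the constant $B$ in Lemma \ref{finite} is arbitrary.
\end{proof}

\subsection{Arbitrary slopes and short times}
For part (iii) we must estimate the X-ray transform over all lines. It is essential that the constant in the main term below does not depend on $q$ or $F$.

\begin{lemma}\label{count}
Let $\nu\geq0$ and $p>\nu+3$, and let $q,F,\bar\mu$ be as in Lemma \ref{finite}(ii). Then
$$
\mathbf N_\nu\lesssim q\bar\mu M^p+C_F\Bigl(M^{p+1}H^{2-p}+M^{2+\nu}H^{1+2\nu}(1+MH^{3-p})\log(MH)\Bigr),
$$
where $C_F$ is independent of $M$ and $H$.
\end{lemma}
\begin{proof}
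By \eqref{scale},
\begin{equation}\label{Nsum}
q\mathbf N_\nu=\sum_L\Bigl(\frac ML\Bigr)^\nu\sum_{|I|=L}\|\rho^*P_I\|_p^p,
\end{equation}
where $L\in\{M,M/2,M/4,\dots\}$ and the intervals $I$ of length $L$ partition $[0,M]$. We divide the slopes into the sets $V_1=\{|v|\leq H\}$ and $V_\Lambda=\{\Lambda H/2<|v|\leq\Lambda H\}$ for $\Lambda=2,4,\dots$. Fix $L$, $\Lambda$ and $v\in V_\Lambda$, and put
$$
\lambda=\min\{L,M/\Lambda\},\qquad\beta=4\Lambda\varepsilon.
$$

The line $t\mapsto(x-vt,t)$ spends time at most $\min\{\tau,\varepsilon/|v|\}\leq2\tau/\Lambda$ in a cell. It meets the cell of $(m,k)$ only if $|x-m-vk|\leq\varepsilon+|v|\tau\leq\beta/2$. Therefore
\begin{equation}\label{hits}
\rho^*P_I(x,v)\leq\frac2\Lambda\sum_{(m,k)\in\mathcal P_I}F(m,k)\one_{\{|x-m-vk|\leq\beta/2\}},
\end{equation}
where $\mathcal P_I$ is the set of points appearing in $P$ whose cells meet $\R\times I$. The difference $(m,k)$ of two points contributing to \eqref{hits} satisfies $|m+vk|\leq\beta$, $|k|\leq L+1$ and $|m|\leq HM$. If $\Lambda>1$, the first and third conditions give $|k|\leq2M/\Lambda+1$. So the difference lies in the parallelogram
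$$
\Pi=\{(m,k)\in\R^2:|k|\leq2\lambda+1,\ |m+vk|\leq\beta\}.
$$

There are three possibilities for $\Pi\cap\Z^2$. If it is not contained in a line, then by Pick's theorem it has at most $2|\Pi|+2\lesssim1+\beta(1+\lambda)$ elements. If it is contained in $\{k=0\}$, it has at most $1+2\beta$ elements. Otherwise it equals $\{i(-a,b):|i|\leq r\}$ for some integer $r\geq1$ and coprime integers $a,b$ with $b\geq1$. We call $v$ \emph{resonant} if this last case occurs with $r\geq q$.

\vspace{1mm}
\noindent\emph{Resonant slopes.} Here $3\leq rb\leq2\lambda+1$. Thus $L\geq1$ and
\begin{equation}\label{rbound}
r\leq\min\Bigl\{\frac{3L}b,\frac\beta{|bv-a|}\Bigr\}.
\end{equation}
If $(m,k)$ contributes to \eqref{hits}, then every contributing point has the form $(m-ia,k+ib)$ with $|i|\leq r$. Since $r\geq q$, the sum in \eqref{hits} is then at most $4rF_{a,b}(m,k)$. Consequently
$$
\rho^*P_I(x,v)^p\lesssim\Lambda^{-p}r^{p-1}\sum_{(m,k)\in\mathcal P_I}F(m,k)F_{a,b}(m,k)^{p-1}\one_{\{|x-m-vk|\leq\beta/2\}}.
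$$
Each point belongs to at most two of the sets $\mathcal P_I$ with $|I|=L$, and $\E(FF_{a,b}^{p-1})=\mu(a,b)$. Hence
\begin{equation}\label{onev}
\sum_{|I|=L}\int_\R\rho^*P_I(x,v)^p\dd x\lesssim q\Lambda^{1-p}M^2r^{p-1}\mu(a,b).
\end{equation}

For a given $b$, only integers $a$ coprime to $b$ with $|a|\leq2b\Lambda H$ can occur. These are covered by $O(b\Lambda H/q)$ progressions $\{a_0+jb:0\leq j<q\}$ with $a_0$ coprime to $b$. By \eqref{equi}, the sum of $\mu(a,b)$ over such $a$ is $O(b\Lambda H\bar\mu)$. The $(p-1)$th power of the right-hand side of \eqref{rbound} has integral $O(\beta b^{-1}(L/b)^{p-2})$ in $v$. So the integral of \eqref{onev} over the resonant $v\in V_\Lambda$ is
$$
\lesssim q^2\bar\mu\,\Lambda^{3-p}M^2L^{p-2}\sum_{b\geq1}b^{2-p}.
$$
Since $p>\nu+3$, we may multiply by $(M/L)^\nu$ and sum in $b$, $\Lambda$ and $L$. The resonant slopes contribute $O(q^2\bar\mu M^p)$ to \eqref{Nsum}.

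\vspace{1mm}
\noindent\emph{Non-resonant slopes.} Now $\Pi$ contains $O_q(1+\beta(1+\lambda))$ lattice points, and \eqref{hits} gives the first of the three bounds
$$
\rho^*P_I\lesssim_F\Lambda^{-1}+H^{-1}(1+\lambda),\qquad\rho^*P_I\lesssim_F\Lambda^{-1}+H\lambda,\qquad\rho^*P_I\lesssim_FH^2L.
$$
The third holds because $P\lesssim_FH^2$. The second follows from the first when $\Lambda=1$. When $\Lambda>1$, the line stays in $[0,HM]\times I$ during a time interval of length at most $2\lambda$. Within that interval, the times at which $x-vt\in\Z+[0,\varepsilon)$ have measure $O(\varepsilon\lambda+\varepsilon/|v|)$, and this gives the second bound. Combining the three,
$$
\rho^*P_I(x,v)\lesssim_FZ:=\min\{\Lambda^{-1},H^2L\}+H^{-1}\min\{1,H^2\lambda\}+H^{-1}\lambda.
$$
We have $\sum_{|I|=L}\int\rho^*P_I(x,v)\dd x=qM^2$ and $|V_\Lambda|\leq2\Lambda H$. The non-resonant contribution to \eqref{Nsum} is therefore
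\begin{equation}\label{nonres}
\lesssim_FM^2H\sum_{L,\Lambda}(M/L)^\nu\Lambda Z^{p-1}.
\end{equation}

We treat the three terms of $Z$ separately. After summation in $\Lambda$, the first contributes
$$
\lesssim\sum_L(M/L)^\nu\min\{1,H^2L\}^{p-2}\lesssim(MH^2)^\nu\log(MH)
$$
to the sum in \eqref{nonres}. For the other two, note that there are $2i+1$ pairs $(L,\Lambda)$ with $\lambda=2^{-i}M$, and that each has $(M/L)^\nu\Lambda\leq2^{i(\nu+1)}$. So the second term contributes
$$
\lesssim H^{1-p}\sum_{i\geq0}(2i+1)2^{i(\nu+1)}\min\{1,2^{-i}MH^2\}^{p-1}\lesssim H^{1-p}(MH^2)^{\nu+1}\log(MH),
$$
and the third contributes
$$
\lesssim(M/H)^{p-1}\sum_{i\geq0}(2i+1)2^{i(\nu+2-p)}\lesssim(M/H)^{p-1}.
$$
Substituting these bounds into \eqref{nonres} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{planar}(iii)]
The hypothesis implies that $p>\nu+3$, and it may be written as $(p-2)(p-2-\nu)>2\nu+2$. Choose $\gamma<p-2$ with $\gamma(p-2-\nu)>2\nu+2$, and let $M=q\lceil H^\gamma\rceil$. As $H\to\infty$ with $q$ and $F$ fixed, we have $MH^{2-p}\to0$ and $M^{2+\nu}H^{2+2\nu}\log(MH)=o(M^p)$. Lemma \ref{count} thus gives $\mathbf N_\nu\lesssim q\bar\mu M^p$ for large $H$. On the other hand, Lemma \ref{lower} and \eqref{gain} give $\mathbf S\gtrsim Bq\bar\mu M^p$, where $B$ is arbitrary.
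\end{proof}

\section{Counterexamples on the sphere}\label{Sect:lift}
\subsection{Lines and wavepackets}
Let $d=n-2$, and write points of $\R^n$ as $(x,y,z)\in\R\times\R^d\times\R$. If $d=0$, the variables in $\R^d$ are omitted and $\R^0$ has measure $1$. We write $\langle u\rangle=(1+|u|^2)^{1/2}$ for $u\in\R^d$.

Fix a configuration and a number $\kappa\in\{1,\sqrt2\}$. Let $R$ be large and put $\delta=(2/(\kappa R))^{1/2}$. Given a compact set $\Omega\subset\R^d\times[0,1]$, define
\begin{equation}\label{w}
w(x,y,z)=R^{-1}W(\delta x,z/R)\one_\Omega(y/R,z/R).
\end{equation}

We first compute the X-ray norm of $w$. Parametrise lines by $z\mapsto(b+z\zeta,z)$ with $b,\zeta\in\R^{n-1}$. On directions in the upper hemisphere, the measure in \eqref{p} becomes $(1+|\zeta|^2)^{-(n+1)/2}\dd b\,\dd\zeta$, and arclength is $(1+|\zeta|^2)^{1/2}\dd z$. We substitute
\begin{equation}\label{slopes}
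b=(x/\delta,Ry_0),\qquad\zeta=(-v/(\delta R),u)=(-\kappa\delta v/2,u),
\end{equation}
and put $J(y_0,u)=\{t\in[0,1]:(y_0+ut,t)\in\Omega\}$. Counting both hemispheres, we obtain
\begin{equation}\label{Xray}
\|Xw\|_{L^p(\Sp)}^p=\kappa R^d\int\bigl(\rho^*W_{J(y_0,u)}(x,v)\bigr)^p\Bigl(\langle u\rangle^2+\frac{\kappa^2\delta^2v^2}4\Bigr)^{\frac{p-n-1}2}\dd x\,\dd v\,\dd y_0\,\dd u.
\end{equation}
If $E$ lies in the upper hemisphere, then $\|Xw\|_{L^p(E)}^p$ is half of this expression, with the integral restricted to those $(v,u)$ for which $(\zeta,1)$ points into $E$.

Next we define the inputs. Let $y_0,\theta_0\in\R^d$ with $|\theta_0|\leq3/4$. At the point $\omega=(-\delta\xi,\theta,\omega_n)$ of the upper hemisphere, set
$$
g_{i,y_0,\theta_0}(\omega)=\bigl(\omega_n\delta^{-1}R^{2d/3}\bigr)^{1/2}f_i(\xi)\,\one_{[0,1)^d}\bigl(R^{2/3}(\theta-\theta_0)\bigr)\,e(Ry_0\cdot\theta),
$$
and let this function vanish on the lower hemisphere. We have $\dd\sigma=\omega_n^{-1}\delta\,\dd\xi\dd\theta$. Hence, for large $R$, these functions are orthonormal as $i$ varies and
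\begin{equation}\label{net}
(y_0,\theta_0)\in R^{-1/3}\Z^d\times R^{-2/3}\Z^d.
\end{equation}

\begin{lemma}\label{packet}
Let $u=\theta_0/(1-|\theta_0|^2)^{1/2}$. Suppose that $\Omega$ contains every $(y,t)$ with $0\leq t\leq1$ and $|y-y_0-ut|_\infty\leq R^{-1/3}/2$. Then $g=g_{i,y_0,\theta_0}$ satisfies
$$
\int_{\R^n}|\widehat{g\dd\sigma}|^2w\geq\Bigl(\frac2\pi\Bigr)^{2d}\int_{\R^2}\Bigl|Uf_i\Bigl(x,\frac{\langle u\rangle}\kappa t\Bigr)\Bigr|^2W(x,t)\dd x\dd t-o(1)
$$
as $R\to\infty$, uniformly in $y_0$ and $\theta_0$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_0+R^{-2/3}\vartheta$. On the support of $g$, Taylor expansion gives
$$
\omega_n=\langle u\rangle^{-1}-R^{-2/3}u\cdot\vartheta-\tfrac12\langle u\rangle\delta^2\xi^2+O_\Sigma(R^{-4/3}).
$$
For $0\leq z\leq R$, the error term changes the phase of $\widehat{g\dd\sigma}(x,y,z)$ by $O_\Sigma(R^{-1/3})$. With $Y=R^{-2/3}(y-Ry_0-zu)$ we deduce that
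$$
|\widehat{g\dd\sigma}(x,y,z)|=\bigl(\langle u\rangle\delta R^{-2d/3}\bigr)^{1/2}\Bigl(\Bigl|Uf_i\Bigl(\delta x,\frac{\langle u\rangle z}{\kappa R}\Bigr)\int_{[0,1)^d}e(-Y\cdot\vartheta)\dd\vartheta\Bigr|+o(1)\Bigr)
$$
uniformly. When $|Y|_\infty\leq1/2$, the integral in $\vartheta$ has modulus at least $(2/\pi)^d$, and the indicator function in \eqref{w} equals $1$. Squaring and integrating against $w$ over this region proves the lemma.
\end{proof}

\subsection{The directed inequalities}
\begin{proof}[Proof of Theorem \ref{directed}]
The positive assertions follow from the case $p=1$ noted in the introduction, Theorem \ref{main}, and the inclusions $K\subseteq K^*\subseteq K^\diamond$.

For the negative assertions, take a configuration and a set $V$ from Proposition \ref{planar}(i) or (ii). Let $\kappa=1$, $g_i=g_{i,0,0}$ and $\Omega=\{|y|_\infty\leq R^{-1/3}/2\}\times[0,1]$. By Lemma \ref{packet}, the left-hand side of \eqref{p} is $\gtrsim\mathbf S$ for large $R$.

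Let $\omega',\omega''\in K$ correspond to $\xi',\xi''\in\Sigma$. In the coordinates \eqref{slopes}, the direction of $\omega'+\omega''$ has
$$
v=\frac{2(\xi'+\xi'')}{\omega_n'+\omega_n''}=\xi'+\xi''+o(1),\qquad|u|\lesssim R^{-2/3}.
$$
Since $\Sigma$ is compact and $V$ is open, for large $R$ we have $v\in V$ for every direction in $E$. Here $E=K$ in case (i), where we take $\omega'=\omega''$, and $E=K^\diamond$ in case (ii). For such directions $J(y_0,u)$ is empty unless $|y_0|\lesssim R^{-1/3}$. So the relevant pairs $(y_0,u)$ have measure $O(R^{-d})$, and the last factor in \eqref{Xray} is $1+o(1)$. It follows that
$$
\|Xw\|_{L^p(E)}^p\lesssim\|\rho^*W\|_{L^p(\R\times V)}^p<\mathbf S/B.
$$
As $B$ is arbitrary, \eqref{p} fails. Failure for $K^\diamond$ implies failure for $K^*$.
\end{proof}

\subsection{The undirected inequality: tubes and hyperboloids}
Let $h>0$ be small. We make one of two choices of $\Omega$, each with an open set $\mathcal L$ of pairs $(y_0,u)\in\R^d\times\R^d$.

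For $n\leq5$ we use the \emph{tube}, with $\kappa=1$, $\nu=n-2$ and
$$
\Omega=\{(y,t):0\leq t\leq1,\ |y|\leq3h\},\qquad\mathcal L=\{|y_0|<h,\ |u|<h\}.
$$
For $n\geq6$ we use the \emph{hyperboloid}, with $\kappa=\sqrt2$, $\nu=3$ and
\begin{align*}
\Omega&=\bigl\{(y,t):0\leq t\leq1,\ \bigl||y|^2-t^2-1\bigr|\leq5h\bigr\},\\
\mathcal L&=\bigl\{\bigl||y_0|^2-1\bigr|<h,\ |y_0\cdot u|<h,\ \bigl||u|^2-1\bigr|<h\bigr\}.
\end{align*}
We have $|\mathcal L|\sim h^{2d}$ for the tube and $|\mathcal L|\sim h^3$ for the hyperboloid. In both cases every $(y_0,u)\in\mathcal L$ satisfies $\langle u\rangle=\kappa+O(h)$. Moreover, $\Omega$ contains all $(y,t)$ with $0\leq t\leq1$ and $|y-y_0-ut|\leq ch$, for a small constant $c>0$.

The next lemma measures the lines that remain in $\Omega$ during a time interval $I$. For the hyperboloid the exponent of $|I|$ is independent of $n$, and this is the source of the uniform bound in Theorem \ref{undirected}.

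\begin{lemma}[Lines near a tube or hyperboloid]\label{lines}
Let $p>\nu+3$. For every interval $I\subseteq[0,1]$,
$$
\int_{\{(y_0,u):I\subseteq J(y_0,u)\}}\langle u\rangle^{p-n-1}\dd y_0\dd u\lesssim|\mathcal L|\,|I|^{-\nu}\Bigl(1+\frac{\sqrt h}{|I|}\Bigr)^{p-\nu-3}.
$$
\end{lemma}
\begin{proof}
Let $t_1$ be the left endpoint of $I$. We use $y_1=y_0+ut_1$ in place of $y_0$, which preserves measure. For the tube we have $|y_1|\leq3h$, $|u|\leq6h/|I|$ and $p-n-1=p-\nu-3>0$, and the bound follows.

For the hyperboloid, the quadratic polynomial
$$
t\mapsto(|y_1|^2-t_1^2-1)+2(y_1\cdot u-t_1)t+(|u|^2-1)t^2
$$
has modulus at most $5h$ on $[0,|I|]$. Writing $T=\sqrt h/|I|$, we deduce that
$$
\bigl||y_1|^2-t_1^2-1\bigr|\leq5h,\qquad|y_1\cdot u-t_1|\lesssim h/|I|,\qquad\bigl||u|^2-1\bigr|\lesssim T^2.
$$
The first condition confines $y_1$ to a set of measure $O(h)$, on which $|y_1|\sim1$ and $t_1/|y_1|\leq3/4$. Write $u=u_1y_1/|y_1|+u'$, where $u'$ lies in the $(n-3)$-dimensional space orthogonal to $y_1$. The second condition confines $u_1$ to an interval of length $O(h/|I|)$ about $t_1/|y_1|$.

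Suppose first that $T$ is smaller than a suitable constant. Since $h/|I|\leq T^2$, we have $|u_1|\leq4/5$. The third condition then confines $u'$ to a shell of measure $O(T^2)$, and $\langle u\rangle\sim1$. So the integral is $O(h^2|I|^{-1}T^2)=O(h^3|I|^{-3})$.

Otherwise $T\gtrsim1$ and $\langle u\rangle\lesssim T$. The integral of $\langle u\rangle^{p-n-1}$ in $u'$ is then $O(T^{p-4})$. This is immediate if $p\geq n+1$, and if $p<n+1$ it follows from $\langle u\rangle\geq|u'|$ and $p>4$. So the full integral is $O(h^2|I|^{-1}T^{p-4})=O(h^3|I|^{-3}T^{p-6})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undirected}]
Since $\nu=\min\{n-2,3\}$, condition \eqref{threshold} is the hypothesis of Proposition \ref{planar}(iii), and it implies that $p>\nu+3$. Given $B$, fix a configuration with $\mathbf S>B\,\mathbf N_\nu$, and define $w$ by \eqref{w}. We shall choose $h$ small and then $R$ large.

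\vspace{1mm}
\noindent\emph{The left-hand side.} Take all the functions $g_{i,y_0,\theta_0}$ for which \eqref{net} holds and $(y_0,u)\in\mathcal L$, where $u=\theta_0/(1-|\theta_0|^2)^{1/2}$. For small $h$ these have $|\theta_0|\leq3/4$, and on that ball the map $\theta_0\mapsto u$ has Jacobian comparable to $1$. The lattice in \eqref{net} has density $R^d$ and mesh tending to zero. So for large $R$ there are $\gtrsim R^d|\mathcal L|$ pairs $(y_0,\theta_0)$, and Lemma \ref{packet} applies to each of them. Each $Uf_i$ is continuous and $\langle u\rangle/\kappa=1+O(h)$. Hence, for $h$ small in terms of the configuration and $R$ large in terms of both,
\begin{equation}\label{LHS}
\sum_{i,y_0,\theta_0}\Bigl(\int_{\R^n}|\widehat{g_{i,y_0,\theta_0}\dd\sigma}|^2w\Bigr)^p\gtrsim R^d|\mathcal L|\,\mathbf S.
\end{equation}

\noindent\emph{The right-hand side.} The integrand in \eqref{Xray} is monotone in $\delta$. The integral is finite for each $\delta>0$, because $w$ is bounded with compact support. By monotone convergence,
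\begin{equation}\label{limit}
\lim_{R\to\infty}R^{-d}\|Xw\|_{L^p(\Sp)}^p=\kappa\int\|\rho^*W_{J(y_0,u)}\|_p^p\,\langle u\rangle^{p-n-1}\dd y_0\dd u.
\end{equation}
The set $J(y_0,u)$ is a union of at most two intervals. Each of them that has positive length contains a dyadic interval $I_0$ of at least a quarter of its length. It is then covered by $I_0$ and the three nearest dyadic intervals of length $|I_0|$ on either side. Writing $I\sim I_0$ for those of these seven intervals that lie in $[0,1]$, and using $W\geq0$, we have
$$
\|\rho^*W_{J(y_0,u)}\|_p^p\lesssim\sum_{\substack{I_0\text{ dyadic}\\ I_0\subseteq J(y_0,u)}}\ \sum_{I\sim I_0}\|\rho^*W_I\|_p^p.
$$
By Lemma \ref{lines}, the limit \eqref{limit} is therefore
\begin{equation}\label{last}
\lesssim|\mathcal L|\sum_{I\subseteq[0,1]\text{ dyadic}}|I|^{-\nu}\Bigl(1+\frac{\sqrt h}{|I|}\Bigr)^{p-\nu-3}\|\rho^*W_I\|_p^p.
\end{equation}

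Since $\rho^*W_I(x,v)\lesssim_W\min\{|I|,|v|^{-1}\}$, we have
$$
\sum_{|I|=L}\|\rho^*W_I\|_p^p\lesssim_W\|W\|_1\int_\R\min\{L,|v|^{-1}\}^{p-1}\dd v\lesssim_WL^{p-2}.
$$
So the intervals of length $L$ contribute $O_W(L)$ to the sum in \eqref{last}, uniformly in $h\leq1$. By dominated convergence this sum tends to $\mathbf N_\nu$ as $h\to0$. For small $h$ and then large $R$ we thus have
$$
\|Xw\|_{L^p(\Sp)}^p\lesssim R^d|\mathcal L|\,\mathbf N_\nu<R^d|\mathcal L|\,\mathbf S/B.
$$
The implicit constants here and in \eqref{LHS} depend only on $n$ and $p$. As $B$ is arbitrary, \eqref{p} fails.
\end{proof}

\begin{remark}[Smooth weights]
All our examples consist of a finite orthonormal system and a bounded weight with compact support. Convolving the weight with a nonnegative approximate identity does not increase the right-hand side of \eqref{p}, and changes the left-hand side by an arbitrarily small amount. So the counterexamples may be taken with $0\leq w\in C_c^\infty(\R^n)$.
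\end{remark}

\begin{thebibliography}{99}
\bibitem{BBCRV} J. A. Barcel\'o, J. Bennett, A. Carbery, A. Ruiz and M. C. Vilela, \emph{Some special solutions of the Schr\"odinger equation}, Indiana Univ. Math. J. \textbf{56} (2007), 1581--1593.
\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. \textbf{150} (1997), 356--382.
\bibitem{BBGNO} J. Bennett, N. Bez, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{Mizohata--Takeuchi inequalities for orthonormal systems}, arXiv:2506.03783.
\bibitem{BKNO} J. Bennett, V. Kova\v{c}, S. Nakamura and I. Oliveira, \emph{Rectangles, triangles and Schr\"odinger waves}, arXiv:2606.30178.
\bibitem{Cairo} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.
\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.
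\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.
\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024), no.~4; arXiv:2302.11877.
\bibitem{Christ} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana Univ. Math. J. \textbf{33} (1984), 891--910.
\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. \textbf{139} (2017), 1649--1691.
\bibitem{HW} J. Hickman and J. Wright, \emph{The Fourier restriction and Kakeya problems over rings of integers modulo $N$}, Discrete Anal. (2018); arXiv:1801.03176.
\bibitem{Tierney} A. Tierney, \emph{Wigner representations and weighted $L^2$ inequalities for the Fourier extension operator for curves}, arXiv:2611.38182.
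\end{thebibliography}

\end{document}
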